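\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\providecommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Explicit Non-uniqueness for Weak Wave Maps]{An Explicit Example of Non-uniqueness for Weak Wave Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Widmayer proved that a Cauchy problem for wave maps from $\R^{1+3}$ to $\Sph^2$ can have both a stationary and a non-stationary weak solution. We give an elementary proof by writing down the second solution: it equals the stationary one outside the light cone and a travelling wave inside. No existence theory, energy inequality or weak-strong uniqueness is needed.

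The solution is global and strongly continuous in the local energy norm. The construction applies to all the harmonic maps used by Widmayer, and also to the energy minimizer $x/\abs{x}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This note is concerned with wave maps from Minkowski space $\R^{1+3}$ to the unit sphere $\Sph^2\subset\R^3$. These are the formal critical points of
\begin{equation*}
 \mathcal{L}(u):=\frac12\int_{\R^{1+3}}\partial_\alpha u\cdot\partial^\alpha u\,dxdt
\end{equation*}
under the constraint $\abs{u}=1$. They satisfy
\begin{equation}\label{eq:wm}
 \Box u+(\partial_\alpha u\cdot\partial^\alpha u)u=0,
\end{equation}
and in the Cauchy problem one prescribes
\begin{equation}\label{eq:data}
 u(0)=f,\qquad \partial_tu(0)=g,
\end{equation}
where $\abs{f}=1$ and $f\cdot g=0$.

Scaling preserves the $\dot H^{3/2}\times\dot H^{1/2}$ norm of the data. When this norm is small there is a global theory, due to Tao \cite{Tao} and Tataru \cite{Tataru}. The energy space $\dot H^1\times L^2$ is supercritical. In it Shatah \cite{Shatah} obtained global weak solutions by penalization.

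For other targets, weak solutions have long been known not to be unique. The examples of Shatah and Tahvildar-Zadeh \cite{STZ}, Cazenave, Shatah and Tahvildar-Zadeh \cite{CSTZ} and Germain \cite{Germain} arise by joining an equivariant self-similar solution to the stationary equator map along a light cone. On $\R^{1+3}$ this ansatz requires a target of dimension at least three.

The case of $\Sph^2$ was settled by Widmayer \cite{Widmayer}. He showed that some data in $\dot H^1_{loc}\times L^2_{loc}$ have more than one local weak solution (Theorem 2.9 there). He then strengthened this, in analogy with a result of Coron \cite{Coron} on the heat flow: some data $(f,0)$ have a stationary and a non-stationary local weak solution (Theorem 4.1 there). His proof applies a Lorentz transformation to a harmonic map whose stress-energy tensor has non-zero divergence. A second solution is produced by penalization and distinguished from the first by a local energy inequality. A local version of Struwe's weak-strong uniqueness theorem \cite{Struwe} then allows the Lorentz transformation to be undone.

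\subsection{Plan of the Article}
Our result is Theorem \ref{thm:main}, which contains both theorems of \cite{Widmayer}. In its simplest case it says that the data $(x/\abs{x},0)$ have, besides the stationary solution, the solution
\begin{equation}\label{eq:example}
 u(t,x)=\sigma^{-1}\left(\frac{(x^1,x^2)}{x^3+\max\{\abs{x},\abs{t}\}}\right),
\end{equation}
where $\sigma$ is the stereographic projection. With $\abs{x}$ in place of the maximum, this is the formula for $x/\abs{x}$ itself.

In section \ref{ssec:remove} we give a cut-off argument which shows that, for a self-similar map in $H^1_{loc}$, the equation need not be checked on the light cone. In section \ref{ssec:pieces} we check it for the two pieces of \eqref{eq:example}, and in section \ref{ssec:glue} we see that the pieces fit together. The theorem is deduced in section \ref{sec:main}. Only calculus and standard convergence theorems for integrals are used.

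The idea of gluing along the light cone comes from \cite{STZ,CSTZ,Germain}. In particular, \cite[Proposition 1.1]{Germain} shows in the equivariant setting that continuity is the only matching condition. The two pieces are also known. The inner one belongs to the class of waves travelling at the speed of light studied by Ferreira \cite{Ferreira} and by Ferreira, Klimas and Zakrzewski \cite{FKZ}, and the profiles of both appear among the examples of Baird and Wood \cite{BW}. What we add, and have not seen elsewhere, is the observation that they agree on the light cone and so give non-uniqueness.

\subsection{Notation}
Points of $\R^{1+3}$ are $(t,x)=(x^0,x^1,x^2,x^3)$. Greek indices are raised with the metric $\mathrm{diag}\{-1,1,1,1\}$ and summed when repeated, so that $\Box=\partial^\alpha\partial_\alpha=-\partial_t^2+\Delta$. We write $\nabla u$ for the spatial gradient and $Du=(\partial_tu,\nabla u)$. The light cone is the surface
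\begin{equation*}
 C:=\{(t,x):\;\abs{x}=\abs{t}\}.
\end{equation*}
Finally $e:=(0,0,1)$, and $\sigma(p):=(p^1,p^2)/(1+p^3)$ is the stereographic projection of $\Sph^2$ from $-e$. Its inverse is the conformal map
\begin{equation*}
 \sigma^{-1}(z)=\frac{(2z,\,1-\abs{z}^2)}{1+\abs{z}^2},\qquad z\in\R^2.
\end{equation*}

\section{Weak Wave Maps to the Two-Sphere}\label{sec:weak}
We shall produce solutions of the following kind.

\begin{definition}\label{def:weak}
 A map $u\in H^1_{loc}(\R^{1+3};\R^3)$ is a \emph{global weak solution} of the Cauchy problem \eqref{eq:wm}--\eqref{eq:data} if
 \begin{enumerate}
  \item $\abs{u}=1$ almost everywhere,
  \item for every ball $B\subset\R^3$ the map $t\mapsto(u(t),\partial_tu(t))$ is continuous from $\R$ to $H^1(B)\times L^2(B)$, with value $(f,g)$ at $t=0$,
  \item $u$ satisfies \eqref{eq:wm} as a distribution on $\R^{1+3}$.
 \end{enumerate}
\end{definition}

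The local solutions of \cite{Widmayer} are subject to the same conditions, but only on a subset of space-time and with weak continuity in time. Thus a global weak solution restricts to a local solution in that sense on any bounded cylinder or truncated cone based at $t=0$.

\subsection{Removing a Singular Set}\label{ssec:remove}
A cut-off function creates no error in the weak formulation if its gradient is Minkowski-orthogonal to that of the solution. This gives:

\begin{lemma}\label{lem:remove}
 Let $q:\R^{1+3}\to\R$ be a smooth function whose zero set has measure zero, and let $u\in H^1_{loc}(\R^{1+3};\Sph^2)$. Suppose that on $\{q\neq0\}$ the map $u$ is smooth, solves \eqref{eq:wm} and satisfies $\partial^\alpha q\,\partial_\alpha u=0$. Then $u$ satisfies \eqref{eq:wm} as a distribution on $\R^{1+3}$.
\end{lemma}

\begin{proof}
 Take a smooth $\chi:\R\to[0,1]$ which vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$, and put $\chi_k:=\chi(kq)$. For $\phi\in C_c^\infty(\R^{1+3})$ the function $\chi_k\phi$ has compact support in $\{q\neq0\}$. Multiplying \eqref{eq:wm} by it and integrating by parts, we find
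 \begin{equation*}
  \int\chi_k\big[\partial^\alpha\phi\,\partial_\alpha u-\phi\,(\partial_\alpha u\cdot\partial^\alpha u)u\big]\,dxdt
  =-k\int\phi\,\chi'(kq)\,\partial^\alpha q\,\partial_\alpha u\,dxdt=0.
 \end{equation*}
 The bracket is integrable and $\chi_k\to1$ almost everywhere as $k\to\infty$. The claim follows by dominated convergence.
\end{proof}

\subsection{Two Special Solutions}\label{ssec:pieces}
We fix a smooth non-constant harmonic map $\omega:\Sph^2\to\Sph^2$, that is, a solution of
\begin{equation}\label{eq:hm}
 \Delta_{\Sph^2}\omega+\abs{d\omega}^2\omega=0.
\end{equation}
The reader who wants just one example may take the identity, for which $\Delta_{\Sph^2}\omega=-2\omega$ and $\abs{d\omega}^2=2$.

In two dimensions a conformal change of variables multiplies both terms of \eqref{eq:hm} by the same factor. Hence $\omega\circ\psi$ is harmonic whenever $\psi$ is a conformal map from a surface to $\Sph^2$. In particular the conformal diffeomorphisms $\omega_\lambda:=\sigma^{-1}\circ(\lambda\sigma)$, $\lambda>0$, of $\Sph^2$ are further examples.

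\subsubsection{The Harmonic Map}
Let
\begin{equation}\label{eq:f}
 f(x):=\omega\left(\frac{x}{\abs{x}}\right).
\end{equation}
In polar coordinates, $\Delta f+\abs{\nabla f}^2f$ is $\abs{x}^{-2}$ times the left-hand side of \eqref{eq:hm}. So $f$ is a smooth stationary solution of \eqref{eq:wm} on $\{x\neq0\}$.

\subsubsection{The Travelling Wave}
For $y\in\R^3\setminus\{0\}$ let
\begin{equation*}
 P(y):=\frac{2y^3}{\abs{y}^2}\,y-e
\end{equation*}
be the reflection of $e$ in the line spanned by $y$. The map $P$ takes values in $\Sph^2$, and is smooth and homogeneous of degree zero. Comparing with the formula for $\sigma^{-1}$, we see that
\begin{equation}\label{eq:P}
 P(y)=\sigma^{-1}\left(\frac{(y^1,y^2)}{y^3}\right)\qquad\text{if }y^3>0.
\end{equation}

\begin{lemma}\label{lem:wave}
 For either sign, $w(t,x):=\omega(P(x\pm te))$ is a smooth solution of \eqref{eq:wm} on $\{x^3\pm t>0\}$.
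\end{lemma}

\begin{proof}
 Since $\partial_tw=\pm\partial_3w$, the derivatives in $t$ and $x^3$ cancel in both terms of \eqref{eq:wm}. What remains is
 \begin{equation*}
  (\partial_1^2+\partial_2^2)w+\big(\abs{\partial_1w}^2+\abs{\partial_2w}^2\big)w=0,
 \end{equation*}
 the harmonic map equation in $(x^1,x^2)$. It holds because, by \eqref{eq:P}, the map $(x^1,x^2)\mapsto P(x\pm te)$ is conformal for fixed $t$ and $x^3$.
\end{proof}

\subsection{Gluing along the Light Cone}\label{ssec:glue}
We now define
\begin{equation}\label{eq:u}
 u(t,x):=\begin{cases}
  f(x), & \abs{x}\geq\abs{t},\\
  \omega\big(P(x+\abs{t}e)\big), & \abs{x}<\abs{t},
 \end{cases}
\end{equation}
for $(t,x)\neq(0,0)$. When $\omega$ is the identity, this is \eqref{eq:example}. Inside the cone we have $t\neq0$ and $x^3+\abs{t}>0$, and outside we have $x\neq0$. So by section \ref{ssec:pieces}, $u$ is a smooth solution of \eqref{eq:wm} off $C$.

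\begin{lemma}\label{lem:glue}
 The map $u$ lies in $H^1_{loc}(\R^{1+3};\Sph^2)$ and satisfies condition \textup{(2)} of Definition \ref{def:weak} with data $(f,0)$.
\end{lemma}

\begin{proof}
 Write $y:=x+\abs{t}e$ and let $S:=\{(t,x):y=0\}$, a union of two half-lines in $C$. Near a point of $C\setminus S$ none of $t$, $x$, $y$ vanishes, so both expressions in \eqref{eq:u} are smooth there. On $C\setminus S$ we have $\abs{y}^2=2t^2+2\abs{t}x^3=2\abs{t}y^3$, and therefore
 \begin{equation*}
  P(y)=\frac{y}{\abs{t}}-e=\frac{x}{\abs{x}}.
 \end{equation*}
 Thus the two expressions agree on $C\setminus S$, and $u$ is locally Lipschitz off $S$.

 By homogeneity, $\abs{Du}$ is at most a constant times $1/\abs{y}$ inside the cone and a constant times $1/\abs{x}$ outside. Outside we also have $\abs{y}\leq2\abs{x}$. So for some $M=M(\omega)$,
 \begin{equation*}
  \abs{Du(t,x)}\leq\frac{M}{\big\lvert x+\abs{t}e\big\rvert}\qquad\text{off }C.
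 \end{equation*}
 Hence for every ball $B$ the functions $Du(t)$ are bounded in $L^{5/2}(B)$, uniformly in $t$. Almost every line parallel to a coordinate axis misses $S$, both in $\R^{1+3}$ and within any time slice. Integrating by parts along these lines shows that the pointwise derivatives are the distributional ones. So $u\in H^1_{loc}(\R^{1+3})$, and $u(t)\in H^1(B)$ for all $t$.

 If $t_n\to t$, then $(u,Du)(t_n,x)\to(u,Du)(t,x)$ whenever $\abs{x}\neq\abs{t}$, because $u$ is smooth off $C$. By the $L^{5/2}$ bound and Vitali's theorem, the convergence holds in $L^2(B)$. Finally, $u$ equals $f$ near every point $(0,x)$ with $x\neq0$, so $u(0)=f$ and $\partial_tu(0)=0$.
\end{proof}

\section{The Non-uniqueness Theorem}\label{sec:main}
It remains to put the three lemmas together.

\begin{theorem}\label{thm:main}
 Let $\omega:\Sph^2\to\Sph^2$ be a smooth non-constant harmonic map, for instance the identity, and let $f(x)=\omega(x/\abs{x})$. Then $f\in H^1_{loc}(\R^3)$, and the Cauchy problem
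 \begin{equation*}
  \left\{\begin{aligned}
   \Box u+(\partial_\alpha u\cdot\partial^\alpha u)u&=0,\\
   u(0)&=f,\\
   \partial_tu(0)&=0
  \end{aligned}\right.
 \end{equation*}
 has a stationary and a non-stationary global weak solution, namely $f$ and the map \eqref{eq:u}. At every time $t\neq0$ they differ on a set of positive measure in every ball centered at $x=0$.
\end{theorem}

\begin{proof}
 Let $u$ be the map \eqref{eq:u}. By Lemma \ref{lem:glue} it has the regularity and the data required in Definition \ref{def:weak}, and then so does the stationary map $f=u(0)$.

 For the equation we apply Lemma \ref{lem:remove} twice, using that both maps are homogeneous of degree zero. For $f$ we take $q=\abs{x}^2$, so that
 \begin{equation*}
  \partial^\alpha q\,\partial_\alpha f=2\,x\cdot\nabla f=0\qquad\text{for }x\neq0.
 \end{equation*}
 For $u$ we take $q=\abs{x}^2-t^2$, so that
 \begin{equation*}
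  \partial^\alpha q\,\partial_\alpha u=2(t\,\partial_tu+x\cdot\nabla u)=0\qquad\text{off }C.
 \end{equation*}
 Hence both are global weak solutions.

 Let $t\neq0$. Both $u(t)$ and $f$ are continuous on $\{0<\abs{x}<\abs{t}\}$. As $x\to0$ we have $u(t,x)\to\omega(e)$, whereas $f$ has no limit since $\omega$ is not constant. So they differ on a non-empty open subset of every ball centered at $0$.
\end{proof}

Restricting to the cone over the unit ball, or to any other cone or cylinder whose base is centered at the origin, we obtain a stationary and a non-stationary local solution with the same data. This is Theorem 4.1 of \cite{Widmayer}, and it implies Theorem 2.9 of \cite{Widmayer}. The stationary solutions used there, which are taken from H\'elein \cite[Example 1.4.19]{Helein}, are the cases $\omega=\omega_\lambda$ with $\lambda>1$.

We close with two remarks that are not needed for the proof.

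\begin{remark}[Energy]
 Neither theorem of \cite{Widmayer} imposes an energy inequality on the solutions, and nor does ours. In fact \eqref{eq:example} gains energy. If $y=x+\abs{t}e$ has polar angle $\vartheta$, then $P(y)$ has polar angle $2\vartheta$ and the same azimuth. So inside the cone
 \begin{equation*}
  \abs{\nabla u}^2=\frac{4+4\cos^2\vartheta}{\abs{y}^2},\qquad
  \abs{\partial_tu}^2=\frac{4\sin^2\vartheta}{\abs{y}^2}.
 \end{equation*}
 The ball $\abs{x}<\abs{t}$ is given by $\abs{y}<2\abs{t}\cos\vartheta$, whence
 \begin{equation*}
  \frac12\int_{\abs{x}<\abs{t}}\abs{Du(t)}^2\,dx=8\pi\abs{t},
  \qquad\text{while}\qquad
  \frac12\int_{\abs{x}<\abs{t}}\abs{\nabla f}^2\,dx=4\pi\abs{t}.
 \end{equation*}
 A gain is to be expected, since $x/\abs{x}$ minimizes the Dirichlet energy for its boundary values (Brezis, Coron and Lieb \cite{BCL}). The stress-energy tensor of this map is divergence-free, so the method of \cite{Widmayer} does not apply to it.
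\end{remark}

\begin{remark}[Other targets]
 For a closed submanifold $N\subset\R^m$ the nonlinearity in \eqref{eq:wm} becomes $A(u)(\partial_\alpha u,\partial^\alpha u)$, where $A$ is, up to sign, the second fundamental form. We have used only that the nonlinearity is the trace of a bounded quadratic form in the first derivatives. So Theorem \ref{thm:main} holds with the same proof for every smooth non-constant harmonic map $\omega:\Sph^2\to N$. By a theorem of Sacks and Uhlenbeck \cite{SU}, such a map exists whenever the universal cover of $N$ is not contractible. Unlike in the extension suggested in \cite{Widmayer}, the target need not be homogeneous.
\end{remark}

\end{document}
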